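\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{A short proof that special Joyce structures\\ define hyperk\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I. Tulli showed that a special Joyce structure over an affine special K\"ahler (ASK) manifold $M$ determines a real hyperk\"ahler (HK) structure on $TM$, whose signature may be indefinite. We give a short, self-contained proof, adapting an idea that T. Bridgeland used in the holomorphic setting. Two of the connections in a special Joyce structure are the kernels of the forms $\omega_2+\ii\omega_3$ and $\omega_3+\ii\omega_1$. Once this is noticed, the closedness of these forms reduces to the equality of mixed partial derivatives. Only these two connections need to be flat, and the flatness of all the others follows.
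\end{abstract}

\tableofcontents

\section{Introduction}

Joyce structures originate in T. Bridgeland's study of Donaldson-Thomas invariants \cite{BriDT}. Their main ingredient is a pencil of flat holomorphic connections on a tangent bundle, from which T. Bridgeland and I. Strachan obtained a complex HK metric \cite{BriStr}. Motivated by the real HK metrics of D. Gaiotto, G. Moore and A. Neitzke \cite{GMN}, I. Tulli defined a smooth counterpart over an ASK manifold $M$, called a special Joyce structure \cite{Tul}. It is a family $\A^{\zeta}$, $\zeta\in\C^{\times}$, of flat complexified Ehresmann connections on $TM\to M$, built from a function $J$ on $TM$. The main result of that work \cite[Theorem 3.15]{Tul} is that the associated hyperhermitian structure on $TM$ is HK.

The proof in \cite{Tul} expands the exterior derivatives of the K\"ahler forms $\omega_1,\omega_2,\omega_3$ in a frame, which leaves eleven families of equations. These are reduced to four \cite[Lemma 3.17 and Appendix A]{Tul}. Each of the four is then verified separately \cite[Lemmas 3.18--3.21]{Tul}, using holomorphic special coordinates, the Jacobi identity and non-linear equations for $J$ derived from flatness. We know of no other proof in the literature.

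In this work we prove the same theorem, in full generality, with none of these computations. By linear algebra, the forms $\omega_2+\ii\omega_3$ and $\omega_3+\ii\omega_1$ have kernels $\im(\A^{\ii})$ and $\im(\A^{-1})$, and on the fibers they are constant multiples of the linear symplectic form. Such a form has constant coefficients in an obvious frame. Flatness removes every component of its exterior derivative but one, and that one is $\partial_b\partial_cf-\partial_c\partial_bf$ for a function $f$. The two forms together contain all three $\omega_j$, so the theorem follows. As a by-product we obtain a converse, and find that flatness at $\zeta=\ii$ and $\zeta=-1$ implies flatness for every $\zeta$ (Corollary \ref{converse}).

The closest earlier argument is Bridgeland's proof of the holomorphic analogue, in \cite[Section 2]{BriQuad} and \cite[Lemma 2.3 and Theorem 2.7]{BriTw}. From it we take the idea of extending the fiberwise symplectic form by zero along a flat connection. Bridgeland shows that the extension is closed by quoting a criterion of M. Gotay, R. Lashof, J. \'Sniatycki and A. Weinstein \cite{GLSW} for parallel transport to be symplectic, and then expands the extension in the parameter of the pencil. His theorem does not cover special Joyce structures, where the connections are only smooth and have no non-zero real horizontal vectors, hence no parallel transport. Our contribution is to see that the idea nevertheless applies, and in a shorter form: one line of calculus replaces the criterion, and two values of $\zeta$ replace the expansion. The last step, that closed K\"ahler forms force integrability, is N. Hitchin's lemma \cite[Lemma 6.8]{Hit}. We include its proof, in the standard formulation through kernels of complex $2$-forms (compare \cite{BDV,FZ}). No result of the papers above is used as an input.

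\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{prelim} fixes notation for ASK manifolds and complexified connections.
\item Section \ref{main} recalls the definitions of \cite{Tul} and checks the linear algebra that they involve. The theorem is stated as Theorem \ref{mainthm} and proved in Section \ref{proofsec}. The converse follows in Section \ref{convsec}.
\item Section \ref{example} illustrates the argument with the semi-flat metric.
\end{itemize}

\subsection{Conventions}
We work in the smooth category, allow metrics of any signature, and sum over repeated coordinate indices. Real tensors are extended complex-multilinearly. The $(-\ii)$-eigenbundle of an almost complex structure $K$ is written $T^{0,1}_K$. By the Newlander-Nirenberg theorem, $K$ is integrable exactly when $T^{0,1}_K$ is involutive.

An almost hyperhermitian structure $(g,I_1,I_2,I_3)$ consists of a metric and three almost complex structures that preserve it and satisfy $I_1I_2=-I_2I_1=I_3$. It is HK if the $I_j$ are integrable and the forms $\omega_j:=g(I_j-,-)$ are closed. References to \cite{Tul} use the numbering of the arXiv version.

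\section{Preliminaries}\label{prelim}

\subsection{Affine special K\"ahler manifolds and their tangent bundles}

\begin{definition}
An ASK manifold $(M,I,\omega,\nabla)$ is a pseudo-K\"ahler manifold $(M,I,\omega)$ with a flat torsion-free connection $\nabla$ for which $\nabla\omega=0$ and $\dd_{\nabla}I=0$.
\end{definition}

Fix such an $M$, of complex dimension $n$. Let $\pi:N=TM\to M$ be the projection and $V:=\Ker(\dd\pi)$. All our arguments are local, so $N$ may also be any open subset of $TM$.

Since $\nabla$ is flat and torsion-free, there are local coordinates $(q^a)_{a=1,\dots,2n}$ on $M$ whose coordinate vector fields are parallel. The coefficients $\omega_{ab}:=\omega(\partial/\partial q^a,\partial/\partial q^b)$ are then constant. We write $(q^a,\varphi^a)$ for the induced coordinates on $N$, and put $\partial_a:=\partial/\partial\varphi^a$. A complex vector field $W=W^a\,\partial/\partial q^a$ on $M$ has a $\nabla$-horizontal lift and a vertical lift to $N$, namely
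\begin{equation}\label{lifts}
\HH_W=W^a\frac{\partial}{\partial q^a},\qquad \nu_W=W^a\partial_a\,.
\end{equation}
Both commute with every $\partial_b$, because the $W^a$ do not depend on $\varphi$.

The bundle $V$ carries the real symplectic form $\omega^{\nu}(\nu_W,\nu_{W'}):=\omega(W,W')$. For a function $f:N\to\C$, let $\Ham_f$ be the vertical vector field with
\begin{equation}\label{ham}
\omega^{\nu}(U,\Ham_f)=Uf\qquad\text{for all vertical }U\,.
\end{equation}
Explicitly, $\Ham_f=\omega^{ab}(\partial_bf)\,\partial_a$, where $(\omega^{ab})$ is the inverse of the constant matrix $(\omega_{ab})$. In particular
\begin{equation}\label{hambracket}
\overline{\Ham_f}=\Ham_{\overline f}\,,\qquad [\partial_b,\Ham_f]=\Ham_{\partial_bf}\,.
\end{equation}
The fields $\Ham_{\HH_Wf}$ and $\Ham_{\nu_Wf}$ are $C^{\infty}(M)$-linear in $W$, so they also make sense for $W\in\pi^*(TM)\otimes\C$.

\subsection{Complexified Ehresmann connections}

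\begin{definition}
A complexified Ehresmann connection on $\pi$ is a complex-linear bundle map $\A:\pi^*(TM)\otimes\C\to TN\otimes\C$, $W\mapsto\A_W$, with $\dd\pi(\A_W)=W$. It is flat if its image $\im(\A)$ is involutive.
\end{definition}

For a complex $2$-form $\eta$ we put $\Ker(\eta):=\{u\in TN\otimes\C \mid \eta(u,-)=0\}$. We will use the usual formula
\begin{equation}\label{deta}
\dd\eta(E,F,G)=\sum_{\text{cyclic}}\Big(E\,\eta(F,G)-\eta([E,F],G)\Big)\,.
\end{equation}

\section{Special Joyce structures and the associated HK structure}\label{main}

The definitions in Sections \ref{defsec} and \ref{metricsec} are those of \cite[Section 3]{Tul}.

\subsection{Special Joyce structures and their almost complex structures}\label{defsec}

\begin{definition}
Let $J:N\to\C$ be a function. For $X\in\pi^*(T^{1,0}M)$ put
\begin{equation}\label{hv}
h_X:=\HH_X+\Ham_{\HH_XJ}\,,\qquad v_X:=2\pi\ii\big(\nu_{\overline X}+\Ham_{\nu_{\overline X}J}\big)\,,
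\end{equation}
so that $h$ is linear and $v$ is antilinear. Suppose that
\begin{equation}\label{nondeg}
TN\otimes\C=\im(h)\oplus\im(\overline h)\oplus\im(v)\oplus\im(\overline v)\,.
\end{equation}
Then the family of complexified Ehresmann connections
\begin{equation}\label{family}
\A^{\zeta}_X:=h_X-\zeta^{-1}\,\overline{v_X}\,,\qquad \A^{\zeta}_{\overline X}:=\overline{h_X}+\zeta\, v_X\,,\qquad\zeta\in\C^{\times},
\end{equation}
is called an almost special Joyce structure.
\end{definition}

Counting ranks in \eqref{nondeg} shows that $h$ and $v$ are injective and that $V\otimes\C=\im(v)\oplus\im(\overline v)$. Thus $TN=H\oplus V$, where $H$ is the real subbundle with $H\otimes\C=\im(h)\oplus\im(\overline h)$. Define real endomorphisms of $TN$ by the formulas
\begin{equation}\label{Is}
I_3h_X=\ii h_X,\quad I_3v_X=\ii v_X,\qquad I_1h_X=\overline{v_X},\quad I_1v_X=-\overline{h_X},\qquad I_2:=I_3I_1
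\end{equation}
and their conjugates. Note that $I_3$ preserves $H$ and $V$, while $I_1$ and $I_2$ interchange them.

\begin{lemma}\label{quat}
The $I_j$ are almost complex structures with $I_1I_2=-I_2I_1=I_3$. Moreover,
\begin{equation}\label{eigen}
T^{0,1}_{I_1}=\im(\A^{\ii})\,,\qquad T^{0,1}_{I_2}=\im(\A^{-1})\,,\qquad T^{0,1}_{I_3}=\im(\overline h)\oplus\im(\overline v)\,.
\end{equation}
\end{lemma}
\begin{proof}
From \eqref{Is} we read off that $I_1^2=I_3^2=-1$ and that $I_1$ interchanges the eigenbundles of $I_3$. Hence $I_1I_3=-I_3I_1$, and the quaternion relations follow. Also $I_2h_X=-\ii\overline{v_X}$. So for $u=h_X$ and for $u=\overline{h_X}$, equation \eqref{family} reads
\[
\A^{\ii}_{\dd\pi(u)}=u+\ii I_1u\in T^{0,1}_{I_1}\,,\qquad \A^{-1}_{\dd\pi(u)}=u+\ii I_2u\in T^{0,1}_{I_2}\,.
\]
All the bundles in \eqref{eigen} have rank $2n$, which gives the first two equalities. The third is immediate from \eqref{Is}.
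\end{proof}

In \cite{Tul} the $I_j$ are defined by \eqref{eigen}, so ours are the same.

\begin{definition}
An almost special Joyce structure is a special Joyce structure if $\A^{\zeta}$ is flat for every $\zeta\in\C^{\times}$, and $\omega^{\nu}$ has type $(1,1)$ for $I_3|_V$. The second condition means that
\begin{equation}\label{type}
\omega^{\nu}(v_X,v_Y)=0\qquad\text{for all }X,Y\in\pi^*(T^{1,0}M)\,.
\end{equation}
\end{definition}

\subsection{The associated almost hyperhermitian structure}\label{metricsec}

Take an almost special Joyce structure satisfying \eqref{type}, and put $\sigma:=-\frac{1}{4\pi^2}\omega^{\nu}$. Let $\omega_3$ be the $2$-form on $N$ whose only non-zero pairings among the summands of \eqref{nondeg} are, up to skew-symmetry,
\begin{equation}\label{omega3}
\omega_3(v_X,\overline{v_Y})=\omega_3(h_Y,\overline{h_X}):=\sigma(v_X,\overline{v_Y})\,.
\end{equation}
Set $g:=\omega_3(-,I_3-)$.

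\begin{proposition}\label{herm}
The tuple $(g,I_1,I_2,I_3)$ is almost hyperhermitian, with $g(I_3-,-)=\omega_3$. Furthermore,
\begin{equation}\label{restrict}
\omega_1|_V=\omega_2|_V=0\,,\qquad \omega_3|_V=\sigma\,.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{Is} and \eqref{type}, the definition of $\omega_3$ says that
\[
\omega_3|_V=\sigma\,,\qquad \omega_3(H,V)=0\,,\qquad \omega_3|_H=-\sigma(I_1-,I_1-)\,.
\]
So $\omega_3$ is real and non-degenerate, and $\omega_3(I_1-,I_1-)=-\omega_3$. By \eqref{omega3} it has type $(1,1)$ for $I_3$. Therefore $g$ is an $I_3$-invariant metric with $g(I_3-,-)=\omega_3$. Since $I_1$ reverses the sign of $\omega_3$ and anticommutes with $I_3$, it preserves $g$, and hence so does $I_2=I_3I_1$. Finally, $g(H,V)=0$, and $I_1,I_2$ map $V$ to $H$. This gives $\omega_1|_V=\omega_2|_V=0$.
\end{proof}

The first assertion below is \cite[Theorem 3.15]{Tul}.

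\begin{theorem}\label{mainthm}
For every special Joyce structure over an ASK manifold, $(N,g,I_1,I_2,I_3)$ is HK. More generally, this holds for every almost special Joyce structure that satisfies \eqref{type} and has $\A^{\ii}$ and $\A^{-1}$ flat.
\end{theorem}

\subsection{Proof of the main theorem}\label{proofsec}

All of the calculus is in the following lemma.

\begin{lemma}\label{closed}
Suppose that $\A^{\zeta}$ is flat for a given $\zeta\in\C^{\times}$. Let $\eta$ be a complex $2$-form on $N$ with $\im(\A^{\zeta})\subset\Ker(\eta)$ and $\eta|_V=\lambda\,\omega^{\nu}$ for a constant $\lambda$. Then $\dd\eta=0$.
\end{lemma}
\begin{proof}
Put $A_a:=\A^{\zeta}_{\partial/\partial q^a}$. By \eqref{hv} and \eqref{family}, $A_a$ is a sum of lifts \eqref{lifts} and a field $\Ham_{f_a}$, for some function $f_a$. Hence \eqref{hambracket} gives
\[
[\partial_b,A_a]=\Ham_{\partial_bf_a}\,.
\]
The fields $A_a,\partial_a$ form a local frame of $TN\otimes\C$. In this frame $\eta$ has constant coefficients, since $\eta(A_a,-)=0$ and $\eta(\partial_a,\partial_b)=\lambda\omega_{ab}$. So only the terms $\eta([E,F],G)$ contribute to \eqref{deta}. Such a term vanishes if $G$ is one of the $A_a$. It also vanishes if $E$ and $F$ are both among the $A_a$, by flatness, or both among the $\partial_a$, which commute. The only components of $\dd\eta$ left to consider are therefore
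\begin{align*}
\dd\eta(A_a,\partial_b,\partial_c)&=\eta(\Ham_{\partial_bf_a},\partial_c)-\eta(\Ham_{\partial_cf_a},\partial_b)\\
&=\lambda\,(\partial_b\partial_cf_a-\partial_c\partial_bf_a)=0\,,
\end{align*}
where the second equality is \eqref{ham}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For each cyclic permutation $(j,k,l)$ of $(1,2,3)$, put $\Omega_j:=\omega_k+\ii\omega_l$. Since $I_k=I_lI_j$, we have $\Omega_j(u,w)=g(I_l(I_j+\ii)u,w)$, and so
\begin{equation}\label{kernel}
\Ker(\Omega_j)=T^{0,1}_{I_j}\,.
\end{equation}
By \eqref{eigen} and \eqref{restrict}, it follows that
\[
\Ker(\Omega_1)=\im(\A^{\ii})\,,\quad \Omega_1|_V=\ii\sigma\,,\qquad\qquad \Ker(\Omega_2)=\im(\A^{-1})\,,\quad \Omega_2|_V=\sigma\,.
\]
Lemma \ref{closed} shows that $\Omega_1=\omega_2+\ii\omega_3$ and $\Omega_2=\omega_3+\ii\omega_1$ are closed. Taking real and imaginary parts, $\omega_1,\omega_2,\omega_3$ are closed.

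In particular all three $\Omega_j$ are closed. If $E,F$ are sections of $\Ker(\Omega_j)$, then \eqref{deta} gives $0=\dd\Omega_j(E,F,G)=-\Omega_j([E,F],G)$ for every $G$. So $\Ker(\Omega_j)$ is involutive, and $I_j$ is integrable by \eqref{kernel}.
\end{proof}

\subsection{Flatness of the remaining connections}\label{convsec}

This subsection is not needed for Theorem \ref{mainthm}. It uses one further standard fact: on a K\"ahler manifold of any signature, the complex structure is parallel for the Levi-Civita connection.

\begin{corollary}\label{converse}
For an almost special Joyce structure satisfying \eqref{type}, the following are equivalent:
\begin{itemize}
\item[(a)] it is a special Joyce structure;
\item[(b)] $\A^{\ii}$ and $\A^{-1}$ are flat;
\item[(c)] $(N,g,I_1,I_2,I_3)$ is HK.
\end{itemize}
\end{corollary}
\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Theorem \ref{mainthm}. For any $\zeta\in\C^{\times}$, equations \eqref{family} and \eqref{Is} give
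\[
(1+\zeta I_1)\overline{h_X}=\A^{\zeta}_{\overline X}\,,\qquad (1+\zeta I_1)\overline{v_X}=-\zeta\A^{\zeta}_X\,,
\]
so $\im(\A^{\zeta})=(1+\zeta I_1)\,T^{0,1}_{I_3}$. If (c) holds, then $I_1$ and $I_3$ are parallel, and hence so is this subbundle. A subbundle that is parallel for a torsion-free connection is involutive, which proves (a).
\end{proof}

\section{Example: the semi-flat HK metric}\label{example}

Take $J=0$, the case treated in \cite[Section 4.1]{Tul}. Condition \eqref{nondeg} is clear, and \eqref{type} holds because $\omega$ has type $(1,1)$. The two distinguished connections are
\[
\A^{-1}_W=\HH_W-2\pi\ii\,\nu_W\,,\qquad \A^{\ii}_W=\HH_W-2\pi\ii\,\nu_{IW}\,.
\]
For $W=\partial/\partial q^a$ and $W'=\partial/\partial q^b$ we find
\[
[\A^{-1}_W,\A^{-1}_{W'}]=0\,,\qquad [\A^{\ii}_W,\A^{\ii}_{W'}]=-2\pi\ii\,\nu_{(\dd_{\nabla}I)(W,W')}=0\,.
\]
By Corollary \ref{converse}, we have a special Joyce structure and an HK metric. The form $\Omega_2$ is determined by its kernel and its restriction to $V$, so
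\[
\omega_3+\ii\omega_1=-\frac{1}{8\pi^2}\,\omega_{ab}\,(\dd\varphi^a+2\pi\ii\,\dd q^a)\wedge(\dd\varphi^b+2\pi\ii\,\dd q^b)\,.
\]
Its real and imaginary parts are
\[
\omega_3=\pi^*\omega-\frac{1}{8\pi^2}\,\omega_{ab}\,\dd\varphi^a\wedge\dd\varphi^b\,,\qquad \omega_1=-\frac{1}{2\pi}\,\omega_{ab}\,\dd q^a\wedge\dd\varphi^b\,,
\]
in agreement with the semi-flat K\"ahler forms in \cite[Section 4.1]{Tul}.

\end{document}
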